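\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newcommand{\M}{\overline{M}_{0,6}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\ul}{\underline}
\renewcommand{\algorithmicensure}{\textbf{Output:}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\subjclass[2020]{Primary 14E30; Secondary 14H10, 14L24, 52C35.}
\keywords{Mori chamber decomposition, movable cone, flop, hyperplane arrangement}

\begin{document}
\title[The Mori chambers of $\Mov(\M)$ via flops]{Flops, triangle inequalities and\\ the Mori chamber decomposition of $\Mov(\M)$}
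\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Mori chamber decomposition of $\Mov(\M)$ by hand: it is the subdivision of an explicit cone by $45$ hyperplanes. This replaces the Cox ring and Gr\"obner basis computations of B\"ohm, Keicher and Ren. We deduce twelve of the fifteen entries in their table of $S_6$-orbits of chambers, and we show that the number of rays in their main theorem is incorrect. Their remaining numbers are reduced to a finite polyhedral enumeration, which we do not carry out.
\end{abstract}
\maketitle

\section{Introduction}

By Hu/Keel~\cite{HK}, the movable cone of a Mori dream space is subdivided by the nef cones of its small $\mathbb Q$-factorial modifications. The resulting fan, the \emph{Mori chamber decomposition}, is part of the GIT-fan of the Cox ring. For the moduli space $\M$, Hassett/Tschinkel~\cite{HT} found the effective cone and, implicitly, the movable cone. Castravet~\cite{Ca} found generators of the Cox ring. Bernal Guill\'en/Maclagan~\cite{BM} found the relations and proposed simplifications for computing the small modifications.

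Starting from these $40$ generators and $225$ relations, B\"ohm/Keicher/Ren~\cite{BKR} computed the Mori chamber decomposition $\Lambda$ of $\Mov(\M)$. On $16$ cores, this took a week of Gr\"obner basis computations and a day of fan traversal; see~\cite{BFR} for a later parallel implementation. Their main result \cite[Theorem~1.1]{BKR} states that $\Lambda$ is pure of dimension $16$, that it has $176\,512\,180$ maximal cones in $249\,604$ orbits of $S_6$, and that it has $296\,387$ rays in $9\,218$ orbits. It also gives the number of orbits of maximal cones of each length.

We consider two questions:
\begin{itemize}
\item whether $\Lambda$ can be determined without the Cox ring and without a computer, and
\item which of these numbers can then be checked by hand.
\end{itemize}

Our answer to the first question is as follows. Let $H$ be the anticanonical class and let $D_{ij}$ be the boundary divisor on which the points $i$ and $j$ collide. Every real divisor class on $\M$ has a unique expression
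\[
(t;x)\ :=\ tH-\sum_{i<j}x_{ij}D_{ij}.
\]
By a \emph{region} we mean a connected component of the complement in $\RR^{15}_{>0}$ of the $45$ hyperplanes
\[
x_{ij}+x_{kl}=x_{mn},\qquad \{i,j,k,l,m,n\}=\{1,\dots,6\}.
\]

\begin{theorem}\label{thm:fan}
The movable cone of $\M$ is the cone $\sigma$ defined by the $110$ inequalities
\begin{align}
x_{ij}&\ \ge\ 0,\tag{M1}\label{M1}\\
x_{ij}+x_{ik}+x_{jk}&\ \le\ t,\tag{M2}\label{M2}\\
x_{il}+x_{jl}+x_{kl}-x_{mn}&\ \le\ t,\tag{M3}\label{M3}\\
x_{ij}+x_{kl}+x_{mn}&\ \le\ 2t,\tag{M4}\label{M4}
\end{align}
where $\{i,j,k,l,m,n\}=\{1,\dots,6\}$. The map
\[
\rho\ \mapsto\ \lambda_\rho:=\{(t;x)\in\sigma\mid x\in\overline\rho\}
\]
is an $S_6$-equivariant bijection from the regions to the maximal cones of $\Lambda$. In particular, $\Lambda$ is pure of dimension~$16$.
\end{theorem}

Thus a chamber records, for each of the $15$ perfect matchings, which triangle inequality fails, if any. On the second question we obtain the following.

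\begin{theorem}\label{thm:numbers}
\begin{enumerate}
\item Apart from orbits of length $180$, $360$ and $720$, the $S_6$-orbits of maximal cones of $\Lambda$ are exactly the following:
\[
\begin{array}{l|cccccccccccc}
\text{length}&1&6&10&15&20&30&45&60&72&90&120&240\\\hline
\text{orbits}&1&1&1&4&1&1&9&27&4&46&32&4
\end{array}
\]
\item The number of rays of $\Lambda$ is congruent to $1$ modulo $3$. In particular, it is not $296\,387$.
\end{enumerate}
\end{theorem}

Part~(1) agrees with~\cite{BKR}. By part~(2), \cite[Theorem~1.1]{BKR} is false as stated, so it has no proof at full strength. We also fall short of its other numerical claims. We do not prove the numbers $488$, $7\,934$ and $241\,051$ of orbits of length $180$, $360$ and $720$, the two totals which depend on them, or the number of orbits of rays. Nor do we find the correct number of rays. Theorem~\ref{thm:fan} reduces all of these to Algorithm~\ref{algo}, which involves only linear inequalities, but we have not run it.

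The proof of Theorem~\ref{thm:fan} combines known ideas. The curves behind \eqref{M1}--\eqref{M4} occur in~\cite{HT} and~\cite{Ca}. The anticanonical morphism of $\M$ onto the Igusa quartic is classical, see~\cite{Moon}. That flops suffice to reach all small modifications of such a threefold is due to Prendergast-Smith~\cite{PS}, see also~\cite[Section~7]{Lu}. Describing crepant resolutions by a hyperplane arrangement is familiar from symplectic singularities, see for example~\cite{BCRSW}. Our arrangement was suggested by the observation in \cite[Section~6]{BKR} that the minimal orbit cones, intersected with the movable cone, form two orbits of length $45$. We use none of these results in the proofs. We construct the flops directly, and rely only on the blow-up description of $\M$ and on the Mori theory of smooth threefolds.

In Section~\ref{sec:curves}, we collect the intersection numbers that we need. In Section~\ref{sec:flops}, we construct the small modifications and prove Theorem~\ref{thm:fan}. Sections~\ref{sec:chambers} and~\ref{sec:rays} count chambers and rays with symmetry. In Section~\ref{sec:final}, we deduce Theorem~\ref{thm:numbers} and state the remaining enumeration.

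\section{Divisors and Curves on $\M$}\label{sec:curves}

In this section, we fix our notation and compute the degrees of five types of curves. We work over $\mathbb C$; the fan is the same over every algebraically closed field of characteristic zero.

Put $X:=\M$. The letters $a,b,c$ denote pairs in $\{1,\dots,6\}$, and a \emph{matching} is a set $s=\{a,b,c\}$ of three disjoint pairs. The complement of the affine variety $M_{0,6}$ in $X$ is a simple normal crossing divisor whose components span $N^1(X)$. They are the $15$ divisors $D_a$ and the $10$ divisors $E_T=E_{T^c}\cong\PP^1\times\PP^1$, where $T$ is a triple. Distinct $D_a$ and $D_b$ meet if and only if $a\cap b=\emptyset$.

We use Kapranov's model, see~\cite[Section~1]{Ca}: $X$ is the blow-up of $\PP^3$ in five general points $p_1,\dots,p_5$ and then in the ten lines $p_ip_j$. The exceptional divisors are the $D_{i6}$ and the $E_{ij6}$, so $X$ has Picard number $16$. With $L$ the hyperplane class and $\{i,j,k,l,m\}=\{1,\dots,5\}$, we have
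\begin{align*}
D_{lm}&=L-D_{i6}-D_{j6}-D_{k6}-E_{ij6}-E_{ik6}-E_{jk6},\\
H&=4L-2\textstyle\sum D_{i6}-\sum E_{ij6}.
\end{align*}
Substituting these for $T=\{1,2,3\}$ and applying $S_6$ gives, for every triple $T$,
\begin{equation}\label{eq:H}
H\ =\ 2E_T+\sum_{a\subset T}D_a+\sum_{a\subset T^c}D_a.
\end{equation}

The surface $D_{56}$ is the blow-up of $\PP^2$ in four general points $q_1,\dots,q_4$. Let $h$ be the class of a line and let $e_1,\dots,e_4$ be the exceptional curves. For $\{i,j,k,l\}=\{1,2,3,4\}$, the formulas above give
\[
H|_{D_{56}}=2h-e_1-e_2-e_3-e_4,\qquad D_{56}|_{D_{56}}=-h,\qquad D_{ij}|_{D_{56}}=h-e_k-e_l,
\]
and the other $D_a$ restrict to zero. So $H$ defines a conic bundle on each $D_a$, and we write $A_a$ for a smooth fibre. For a matching $s=\{a,b,c\}$, put
\[
F_{s,c}:=D_a\cap D_b,\qquad \omega_{s,c}(x):=x_a+x_b-x_c.
\]
The three singular fibres of $D_a$ are the curves $F_{s,b}\cup F_{s,c}$ with $a\in s$. Each $F_{s,c}$ is a $(-1)$-curve on both $D_a$ and $D_b$, so its normal bundle is $\mathcal O(-1)^{\oplus 2}$. The three curves of one matching meet like coordinate axes in the point $D_a\cap D_b\cap D_c$. Curves of different matchings are disjoint, and none of them meets a smooth fibre $A_a$. For $D=(t;x)$ we read off
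\begin{equation}\label{eq:deg}
\begin{aligned}
D\cdot A_a&=2x_a, &\qquad D\cdot e_4&=t-x_{12}-x_{13}-x_{23},\\
D\cdot F_{s,c}&=\omega_{s,c}(x), & D\cdot(h-e_4)&=t+x_{56}-x_{14}-x_{24}-x_{34}.
\end{aligned}
\end{equation}
In particular, $H$ and the $D_a$ are independent and form a basis of $N^1(X)$. The curve $e_4$ is a ruling of $E_{456}$, and $S_6$ permutes the $20$ rulings of the $E_T$ transitively.

\begin{lemma}\label{lem:mov}
We have $\Mov(X)\subseteq\sigma$.
\end{lemma}

\begin{proof}
A movable class has non-negative degree on a family of irreducible curves which sweeps out a divisor. By~\eqref{eq:deg}, this gives \eqref{M1}, \eqref{M2} and \eqref{M3}.

For \eqref{M4}, take the smooth quadric through $p_5$ and the four lines $p_ip_j$ with $i\in\{1,2\}$, $j\in\{3,4\}$. Let $C$ be the strict transform of a general plane section through $p_5$. Then $L\cdot C=2$, and $C$ meets $D_{56}$ and these four $E_{ij6}$ once each, and no other exceptional divisor. Hence $H\cdot C=2$, and $D_a\cdot C$ is $1$ for $a=12,34,56$ and $0$ otherwise. So $D\cdot C=2t-x_{12}-x_{34}-x_{56}$.
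\end{proof}

\begin{lemma}\label{lem:pi}
A multiple of $H$ defines a birational morphism $\pi\colon X\to I$ with fibres of dimension at most one. The contracted irreducible curves are the smooth fibres $A_a$ and the curves $F_{s,c}$.
\end{lemma}

\begin{proof}
Summing~\eqref{eq:H} shows that $H$ is a positive combination of all boundary divisors. So $H$ is big, and it is positive on every complete curve meeting the affine variety $M_{0,6}$. On $E_T$ it has degree one on both rulings, and on $D_a$ it is the class $A_a$. Hence $H$ is nef, has degree zero exactly on the stated curves, and is numerically trivial on no surface. A nef and big anticanonical class is semiample by the basepoint-free theorem \cite[Theorem~3.3]{KM}.
\end{proof}

\section{Constructing the Small Modifications}\label{sec:flops}

In this section, we attach a threefold to each region and compute its nef cone.

We first recall the Atiyah flop. Blow up disjoint smooth rational curves $F\subset X$ with normal bundle $\mathcal O(-1)^{\oplus2}$, and contract the exceptional quadrics $Z_F$ along their other rulings. This gives morphisms $p\colon W\to X$ and $q\colon W\to Y$, where $Y$ is a compact complex manifold in which each $F$ is replaced by a curve $F^+$. The strict transform $D^+$ of a divisor $D$ satisfies
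\begin{equation}\label{eq:flop}
q^*D^+=p^*D+\sum_F(D\cdot F)\,Z_F.
\end{equation}
If a smooth surface contains $F$ as a $(-1)$-curve, then $F$ is blown down in its strict transform. If it meets $F$ transversally in a point, then that point is blown up. We identify divisor classes on $X$ and $Y$, so that $H=-K_Y$.

\begin{construction}[The model of a region]\label{con:Y}
Let $\rho$ be a region. Let $Y_\rho$ be the flop of $X$ in all curves $F_{s,c}$ such that $\omega_{s,c}<0$ on $\rho$. Then $Y_\rho$ is a smooth projective threefold. For rational $x\in\rho$ and $t\gg0$, the class $(t;x)$ is ample on $Y_\rho$. Every nef class $(t;x)$ on $Y_\rho$ has $x\in\overline\rho$.
\end{construction}

\begin{proof}
Since $\omega_{s,b}+\omega_{s,c}=2x_a>0$, we flop at most one curve for each matching. So the flopped curves are disjoint. They are contracted by $\pi$, which therefore induces a morphism $Y_\rho\to I$ with fibres of dimension at most one.

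By Lemma~\ref{lem:pi}, \eqref{eq:deg} and~\eqref{eq:flop}, the class $(t;x)$ has the following degrees on the irreducible curves in these fibres. On $A_a$ the degree is $2x_a$. On the three curves of a matching $s$ the degrees are
\[
\omega_{s,a},\ \omega_{s,b},\ \omega_{s,c}\ \text{ if none is flopped},\qquad
2x_b,\ 2x_a,\ -\omega_{s,c}\ \text{ if $F_{s,c}$ is flopped}.
\]
All these degrees are positive exactly if $x\in\rho$, and non-negative exactly if $x\in\overline\rho$. A rational class with $x\in\rho$ is thus ample on every fibre, hence relatively ample. Adding a large multiple of $H$ makes it ample.
\end{proof}

We need Mori's cone theorem and his classification of extremal rays, in the following form.

\begin{theorem}[{\cite{Mo}, see also \cite[Theorems~1.24 and~1.32]{KM}}]\label{thm:mori}
Let $Y$ be a smooth projective threefold of Picard number at least three. The closed cone of curves of $Y$ is generated by its part on which $K_Y\ge0$ and by its $K_Y$-negative extremal rays. Each such ray contains irreducible curves of anticanonical degree $1$ or $2$ which sweep out a dense subset of $Y$ or of a prime divisor $G$. In the second case, $G$ is a $\PP^1$-bundle over a smooth curve, a plane or a quadric.
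\end{theorem}

\begin{proposition}\label{prop:nef}
Every class in $\lambda_\rho$ is nef on $Y_\rho$.
\end{proposition}

\begin{proof}
By density, it suffices to treat a rational class $D=(t;x)\in\sigma$ with $x\in\rho$. The class $H$ is nef on $Y_\rho$, and $D+nH$ is ample for $n\gg0$. So $D$ is non-negative on the part of the cone of curves where $K\ge 0$. Let $R$ be a $K$-negative extremal ray. Note that if $G$ in Theorem~\ref{thm:mori} is a smooth rational surface, then it has Picard number at most two.

\emph{Case 1: $G=E_T^+$.} This surface is the blow-up of $\PP^1\times\PP^1$ in its points on flopped curves. So there are no such points, and $D$ is non-negative on both rulings by~\eqref{M2}.

\emph{Case 2: $G=D_a^+$, say $a=56$.} A flopped curve which meets $D_{56}$ is either a component of a singular fibre or transversal at its node. There is at most one for each of the three singular fibres. As $D_{56}$ has Picard number five, one component of each singular fibre must be flopped. Up to renumbering, these are the three lines joining $q_1,q_2,q_3$, or the three lines $q_iq_4$.

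In the first case, $G\cong\mathbb F_1$, and its cone of curves is spanned by $A_{56}$ and $e_4$. In the second, $G\cong\PP^1\times\PP^1$, ruled by $A_{56}$ and by a general member of $|h-e_4|$. In both cases the two curves avoid all flopped curves. So $D$ is nef on $G$ by~\eqref{eq:deg} and \eqref{M1}--\eqref{M3}.

\emph{Case 3: all other rays.} Now $R$ contains an irreducible curve $C$ of degree $d:=H\cdot C\in\{1,2\}$ which lies in no $D_a^+$ and no $E_T^+$. Let $\Gamma$ be the multigraph on $\{1,\dots,6\}$ in which the edge $a$ has multiplicity $D_a^+\cdot C\ge0$, and let $k$ be its number of edges. We have to show that
\[
\sum_{a\in\Gamma}x_a\ \le\ dt.
\]
Let $m(T)$ be the number of edges contained in $T$ or in $T^c$. By~\eqref{eq:H}, the number $d-m(T)$ is even and non-negative. Each edge is counted for four of the ten partitions $\{T,T^c\}$. If $d=1$, this gives $4k=10$, which is absurd. So $d=2$, $m(T)\in\{0,2\}$ and $k\le5$.

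If $k\le2$, the inequality follows from $x_a\le t$. Let $k\ge3$. Any two edges are counted together for some $T$, so $\Gamma$ has no multiple edge. Moreover, counting the edges between $T$ and $T^c$ gives $\sum_{i\in T}\deg(i)\equiv k \pmod 2$ for all $T$. Hence every vertex degree has the parity of $k$. This leaves three possibilities.
\begin{itemize}
\item If $k=3$, then $\Gamma$ is a matching, and we use~\eqref{M4}.
\item If $k=4$, then $\Gamma$ is a $4$-cycle. It is covered by two triangles, and we use~\eqref{M1} and~\eqref{M2}.
\item If $k=5$, the degrees are $(3,3,1,1,1,1)$ or $(5,1,1,1,1,1)$. In the first case, the trivalent vertices are adjacent and carry two leaves each, so some $m(T)$ equals $4$, which is excluded. So $\Gamma$ is a star, say with centre $4$, and we add $x_{14}+x_{24}+x_{34}-x_{56}\le t$ to $x_{45}+x_{46}+x_{56}\le t$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fan}]
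The threefold $Y_\rho$ is isomorphic to $X$ in codimension one. So Proposition~\ref{prop:nef} and Lemma~\ref{lem:mov} give
\[
\lambda_\rho\ \subseteq\ \Nef(Y_\rho)\ \subseteq\ \Mov(X)\ \subseteq\ \sigma.
\]
The $\lambda_\rho$ cover $\sigma$, hence $\Mov(X)=\sigma$. By the last statement of Construction~\ref{con:Y}, we have $\Nef(Y_\rho)=\lambda_\rho$. These cones are distinct, and they are all the maximal cones of $\Lambda$ because they cover its support. Finally, $S_6$ fixes $H$ and permutes the $D_a$.
\end{proof}

\section{Counting Chambers with Symmetry}\label{sec:chambers}

In this section, we count all orbits of regions whose stabilizer does not have order $1$, $2$ or~$4$.

For $U\le S_6$, let $f(U)$ be the number of $U$-stable regions and $g(U)$ the number of regions with stabilizer exactly $U$. The latter account for $g(U)/[N(U):U]$ orbits, where $N(U)$ is the normalizer. By averaging, a region is $U$-stable if and only if it contains a $U$-fixed point. In particular, a stabilizer contains every permutation that preserves each of its orbits on pairs.

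A $U$-fixed point is given by one positive weight for each $U$-orbit of pairs, and each matching then gives a triple $[u,v,w]$ of weights. An entry is \emph{dominant} if it exceeds the sum of the other two. The \emph{state} of a triple says which entry, if any, is dominant. So $f(U)$ is the number of realizable combinations of states. A triple $[u,v,v]$ has two states, and we omit triples $[u,u,u]$.

\begin{lemma}\label{lem:young}
The regions whose stabilizer contains a $3$-cycle are given by the following table.
\[
\begin{array}{l|l|r|r|r|r}
U&\text{triples}&f&g&\text{orbits}&\text{length}\\\hline
S_6&&1&1&1&1\\
S_5&[u,v,v]&2&1&1&6\\
S_3\wr S_2&[u,v,v]&2&1&1&10\\
S_4\times S_2&[u,v,v],\ [v,w,w]&4&3&3&15\\
S_3\times S_3&[u,v,w]&4&2&1&20\\
S_4&[u,v,v],\ [v,w,w']&8&2&1&30\\
S_3\times S_2&[y_1,y_2,y_2],\ [u,y_i,z_i]\ (i\le2)&31&23&23&60\\
S_3&[y_1,y_2,y_3],\ [u,y_i,z_i]\ (i\le3)&235&144&24&120
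\end{array}
\]
\end{lemma}

\begin{proof}
The groups $\langle(123)\rangle$ and $S_3$ have the same orbits on pairs. So the transpositions in the stabilizer generate a normal Young subgroup with a block of size at least three. An element outside this subgroup either exchanges two blocks of size three, or permutes singleton blocks. The latter would produce a further transposition. This gives the first column.

The first six values of $f$ are immediate. In the last two rows, $z_i$ occurs in one triple only. Two states of that triple are always realizable, and the other two are realizable exactly if $u>y_i$ and $u<y_i$, respectively. If no entry of the first triple is to be dominant, we take all $y_i$ close to $u$. Dominance of $y_1$ is incompatible with $y_1<u<y_j$, and is otherwise achieved by making $y_1$ large or the other $y_j$ small. Hence $f=16+15$ and $f=64+3(64-7)$, respectively.

We obtain $g$ by subtracting the regions with larger stabilizer. In the last three rows this reads $8-4-2\cdot1$, $31-4-1-3$ and $235-4-3(1+3+2+23)$.
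\end{proof}

\begin{lemma}\label{lem:three}
The regions whose stabilizer has order divisible by $3$ but contains no $3$-cycle form $1$, $4$, $8$ and $4$ orbits of length $15$, $60$, $120$ and $240$, respectively.
\end{lemma}

\begin{proof}
Up to conjugation, such a stabilizer $U$ has the Sylow subgroup $C=\langle(123)(456)\rangle$. By Sylow's theorem, it suffices to classify the $C$-stable regions up to $N(C)$. The triples are $[y_1,y_2,y_3]$ and the $[u,v,y_i]$. The group $N(C)/C\cong S_3\times S_2$ permutes the $y_i$ and exchanges $u$ and $v$.

Say that $y_i$ has \emph{level} $0$, $1$ or $2$ if it lies below, between or above the numbers $|u-v|$ and $u+v$. These two numbers can be prescribed freely. A region is given by the three levels, by the sign of $u-v$ if level $0$ occurs, and by the dominant $y_i$ if there is one. The only constraint is that no level exceeds that of a dominant $y_i$. Underlining the dominant entry, we list the orbits by the order of their stabilizer in $N(C)/C$:
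\[
\begin{array}{c|l}
6\text{ or }12&000,\ 111,\ 222\\
4&112,\ 122,\ \ul111,\ \ul211,\ \ul222\\
2&001,\ 002,\ 011,\ 022,\ \ul000,\ \ul100,\ \ul200,\ \ul212\\
1&012,\ \ul101,\ \ul201,\ \ul202
\end{array}
\]
The first row consists of the regions stable under a $3$-cycle. In the other rows, the table gives $|U|/3$ provided that $C$ is normal in $U$.

Suppose that it is not. Two non-commuting $3$-cycles generate $A_4$ or $A_5$. Applying an outer automorphism of $S_6$, we see that $U$ contains a transitive $A_4$ or $A_5$. The latter is transitive on pairs and would force $U=S_6$. The former has the same orbits on pairs as the stabilizer $S_2\wr S_3$ of a matching, which is a maximal subgroup. So $U=S_2\wr S_3$. This group has the single triple $[u,v,v]$, so $g=1$. Its region is $\ul211$, which gives the orbit of length $15$.
\end{proof}

\begin{lemma}\label{lem:five}
The regions whose stabilizer has order divisible by $5$ but not by $3$ form $4$ orbits of length $72$.
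\end{lemma}

\begin{proof}
Such a stabilizer has a normal Sylow $5$-subgroup, say $\langle(12345)\rangle$. Otherwise it would have order $80$ and a normal Sylow $2$-subgroup, whereas the Sylow $2$-subgroups of $S_6$ are self-normalizing.

The group $\langle(12345)\rangle$ has the same orbits on pairs as the dihedral group of order $10$. The triples are $[u,v,w]$, $[u,v,v]$ and $[u,w,w]$. According as no entry, $u$, $v$ or $w$ is dominant in the first triple, there are $3$, $3$, $2$ or $2$ regions. The normalizer has order $20$ and exchanges $v$ and $w$. The two regions which meet $v=w$ are $S_5$-stable, and the other eight form four orbits.
\end{proof}

\begin{lemma}\label{lem:two}
There are $9$ orbits of length $45$ and $46$ orbits of length $90$.
\end{lemma}

\begin{proof}
The Sylow subgroup $P=\langle(12),(34),(13)(24),(56)\rangle$ has the triples $[u,v_i,v_i]$ and $[v_i,y,y]$ for $i=1,2$. Their states compare each $v_i$ with $u/2$ and $2y$, so $f(P)=2\cdot3^2-2^2=14$. The larger stabilizers containing $P$ are $S_6$, $S_4\times S_2$ and $S_2\wr S_3$. Hence $g(P)=14-1-3-1=9$.

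Three of the seven subgroups of index two in $P$ have the same orbits on pairs as $P$. The other four are pairwise non-conjugate and are as follows, with $i=1,2,3$:
\[
{\small
\begin{array}{l|l|r|r|c}
U&\text{triples}&f&g&[N(U):U]\\\hline
\langle(12)(34),(13)(24),(56)\rangle&[u,v_i,v_i],[v_i,y,y]&46&12&6\\
\langle(12),(34),(56)\rangle&[u_1,u_2,u_3],[v_1,v_2,v_3],[u_i,v_i,v_i]&110&72&6\\
\langle(12),(34),(13)(24)\rangle&[u,v,v],[u,w,w],[v,y,z],[w,y,z]&46&28&2\\
\langle(12),(34),(13)(24)(56)\rangle&[u,v,v],[u,w,w],[v,y,z],[w,y,y],[w,z,z]&52&36&2
\end{array}}
\]
In the first row, $f=2\cdot3^3-2^3$ as above.

In the second row, we count the possible signs of the three numbers $u_i-2v_i$. All $8$ patterns occur if the first two triples are in the same state. If $u_1$ is dominant and no $v_i$ is, exactly $(-,+,+)$ is excluded. If $u_1$ and $v_2$ are dominant, exactly $(-,+,\pm)$ are excluded. By symmetry, $f=4\cdot8+6\cdot7+6\cdot6$.

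In the last two rows, eliminating $u$ gives $f=2n+n_<+n_>$. Here $n$ counts the realizable states of the triples without $u$, and $n_<$ and $n_>$ count those realizable with $v<w$ and $v>w$. In the third row, use the levels of $v$ and $w$ with respect to $|y-z|$ and $y+z$. This gives $n=9+5$ and $n_<=n_>=6+3$. In the fourth row, $n=16-2$, since dominance of $y$ excludes $2y<w<2z$, and likewise for $z$. The condition $v<w$ removes the one state with $v$ dominant and $w<2\min(y,z)$. The condition $v>w$ removes the three states with $v$ not dominant and $w>2\max(y,z)$. So $n_<=13$ and $n_>=11$.

It remains to subtract the regions with larger stabilizer. By the previous lemmas, such a stabilizer contains a Sylow $2$-subgroup of $S_6$ or is one of $S_4$, $S_5$, $S_3\wr S_2$, which have dihedral Sylow $2$-subgroups. Each of the first two groups is abelian and lies in three Sylow subgroups, any two of which generate its normalizer $S_4\times S_2$ or $S_2\wr S_3$. So we subtract $4+3(14-4)$ and $2+3(14-2)$. The last two groups lie in no Sylow subgroup other than $P$. The third also lies in one $S_4$ and two $S_5$, and the fourth in two $S_3\wr S_2$. So we subtract $14+2+2$ and $14+2$. Altogether there are $2+12+14+18=46$ orbits.
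\end{proof}

\section{Counting Rays with Symmetry}\label{sec:rays}

In this section, we find the rays fixed by a Sylow $3$-subgroup of $S_6$. Each $\lambda_\rho$ is defined by sign conditions on the same $155$ linear forms, namely those of \eqref{M1}--\eqref{M4} and the $\omega_{s,c}$. We call a form \emph{tight} at $D$ if it vanishes at $D$. By Theorem~\ref{thm:fan}, a non-zero $D\in\sigma$ spans a ray of $\Lambda$ if and only if its tight forms have a one-dimensional common kernel.

Let $V:=\langle(123),(456)\rangle$. We write a $V$-fixed class as $(t;\alpha,\beta,\gamma)$. Here $x_a=\alpha$ for $a\subset\{1,2,3\}$, $x_a=\beta$ for $a\subset\{4,5,6\}$, and $x_a=\gamma$ for the other nine pairs.

\begin{proposition}\label{prop:rays}
Exactly four rays of $\Lambda$ are fixed by $V$. They are spanned by
\[
H=(1;0,0,0),\qquad(3;1,1,0),\qquad(3;1,1,1),\qquad(5;1,1,2).
\]
\end{proposition}

\begin{proof}
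A ray fixed by a finite group is fixed pointwise. The class $H$ spans a ray, since all forms~\eqref{M1} are tight. It lies in every $\lambda_\rho$, so on any other ray, $t$ is as small as \eqref{M2}--\eqref{M4} allow. For a $V$-fixed class, these bound $t$ from below by
\[
3\alpha,\quad\alpha+2\gamma;\qquad 3\gamma-\beta,\quad\alpha+\gamma,\quad2\alpha+\gamma-\beta;\qquad \tfrac32\gamma,\quad\tfrac12(\alpha+\beta+\gamma)
\]
and by the expressions with $\alpha$ and $\beta$ exchanged. By symmetry, let $\alpha\ge\beta$. Then
\[
t\ =\ \max(3\alpha,\ \alpha+2\gamma,\ 3\gamma-\beta).
\]

Divide the cone $\{\alpha\ge\beta\ge0,\ \gamma\ge0\}$ into four simplicial cones, each spanned by $(1,0,1)$ and two consecutive vectors of the sequence
\[
(1,0,0),\quad(1,1,0),\quad(1,1,1),\quad(1,1,2),\quad(0,0,1).
\]
The dividing planes are $\alpha=\beta+\gamma$, $\alpha=\gamma$ and $\gamma=\alpha+\beta$. On each of the four cones, $t$ is linear, and the interior lies in one region. So the graph of $t$ over it is a subcone of some $\lambda_\rho$, and only its three edges can be rays of $\Lambda$. We test the six candidates. Let $\{i,j,k\}=\{1,2,3\}$ and $\{l,m,n\}=\{4,5,6\}$.

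At $(3;1,0,0)$, the tight forms only impose $x_{il}=x_{lm}=0$ and $t=x_{12}+x_{13}+x_{23}$. The kernel has dimension three.

At $(3;0,0,1)$, they only impose that $x_{ij}=x_{lm}=0$ and that the matrix $(x_{il})$ has row and column sums $t$. The kernel has dimension five.

At $(3;1,0,1)$, the tight forms are
\begin{gather*}
x_{lm},\qquad t-x_{12}-x_{13}-x_{23},\qquad t-x_{ij}-x_{il}-x_{jl},\qquad x_{mn}\pm(x_{il}-x_{jk}),\\
t+x_{mn}-x_{1l}-x_{2l}-x_{3l},\qquad t+x_{mn}-x_{ij}-x_{ik}-x_{il}.
\end{gather*}
They vanish on the three-dimensional space given by $x_{lm}=0$, $x_{il}=x_{jk}$ and $t=x_{12}+x_{13}+x_{23}$. So none of these three candidates spans a ray.

At $(3;1,1,0)$, the tight forms give $x_{il}=0$, $x_{jk}=x_{mn}+x_{il}$ and $t=x_{12}+x_{13}+x_{23}$. The kernel is a line.

At $(3;1,1,1)$ and $(5;1,1,2)$, we have $x_{ij}+x_{il}+x_{jl}=t$ and $x_{lm}+x_{il}+x_{im}=t$. The first equations make $x_{il}$ independent of $l$, and the second make it independent of $i$. So the kernel lies in the plane of classes $(t;t-2\gamma,t-2\gamma,\gamma)$. The further tight form $t-3\alpha$, respectively $t-3\gamma+\beta$, cuts out a line.

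The three rays just found have $\alpha=\beta$, so exchanging $\alpha$ and $\beta$ gives no new ones.
\end{proof}

\section{The Numerical Data of $\Mov(\M)$}\label{sec:final}

We now collect the counts and describe what remains to be enumerated.

\begin{proof}[Proof of Theorem~\ref{thm:numbers}]
By Theorem~\ref{thm:fan}, we may count regions instead of maximal cones. The order of a stabilizer is divisible by $3$ or $5$, or it divides $16$. So Lemmas~\ref{lem:young}--\ref{lem:two} cover all orbits except those of length $180$, $360$ and $720$. The lengths $15$, $60$ and $120$ occur in two lemmas, with $3+1$, $23+4$ and $24+8$ orbits. This proves~(1).

The $3$-group $V$ permutes the rays of $\Lambda$ and fixes four of them by Proposition~\ref{prop:rays}. All other $V$-orbits have length $3$ or $9$. So the number of rays is congruent to $1$ modulo $3$, whereas $296\,387=3\cdot98\,795+2$. This proves~(2).
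\end{proof}

\begin{remark}
The two other ray counts in \cite[Section~6]{BKR} pass the same test. All four classes of Proposition~\ref{prop:rays} are nef on $X$, in accordance with the $3\,190\equiv1\pmod 3$ rays of $\Nef(X)$. Exactly three of them are extremal in $\sigma$, since only $(3;1,1,0)$ needs the forms $\omega_{s,c}$. This is in accordance with the $128\,745\equiv0\pmod 3$ rays of $\Mov(X)$. Our argument says nothing about the number $9\,218$ of orbits of rays.
\end{remark}

\begin{algo}[Chambers and rays of $\Lambda$]\label{algo}\
\begin{algorithmic}[1]
\ENSURE The $S_6$-orbits of maximal cones and of rays of $\Lambda$.
\STATE $\mathcal S:=\{\Sigma_0\}$, where $\Sigma_0$ is the system of the $15$ inequalities $x_a\ge1$.
\FORALL{matchings $s=\{a,b,c\}$}
\STATE Replace each system in $\mathcal S$ by four systems, adding $\omega_{s,a}\le-1$, or $\omega_{s,b}\le-1$, or $\omega_{s,c}\le-1$, or $\omega_{s,a},\omega_{s,b},\omega_{s,c}\ge1$.
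\STATE Delete the systems without a solution.
\ENDFOR
\STATE Decompose $\mathcal S$ into $S_6$-orbits.
\STATE For one region $\rho$ in each orbit, compute the extremal rays of $\lambda_\rho$.
\RETURN the orbits of $\mathcal S$ and the $S_6$-orbits of these rays.
\end{algorithmic}
\end{algo}

\begin{proof}
After scaling, a combination of states is realizable exactly if its system has a solution. So at the end of the loop, $\mathcal S$ lists each region once, and Theorem~\ref{thm:fan} applies.
\end{proof}

\begin{remark}
The numbers of \cite[Theorem~1.1]{BKR} which Theorem~\ref{thm:numbers} leaves open are statements about the output of Algorithm~\ref{algo}. As we have not run it, they still rest on the computation in~\cite{BKR}.
\end{remark}

\end{document}
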